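\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Br}{\mathrm{Brun}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Z}{\mathrm{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Brunnian cycles and boundaries are characteristic]
{An elementary proof that Brunnian cycles and boundaries are characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev, Ionin, and Mikhailov showed that the cycles and the boundaries of the
Berrick--Cohen--Wong--Wu complex of Brunnian braids form characteristic
subgroups of the pure braid groups. Consequently, automorphisms of pure braid
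groups act on the homotopy groups of the two-sphere. We give a short proof of
this theorem from textbook facts about braids and free groups. It requires no
description of the automorphism groups and no symmetric commutator subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the description of the homotopy groups of \(S^2\) by
Brunnian braids. Let \(P_n\) be the pure braid group on \(n\) strands, and let
\(\Br_n\) be its \emph{Brunnian} subgroup, the common kernel of the \(n\) maps
that delete one strand. Berrick, Cohen, Wong, and Wu \cite{BCWW06} arrange these
groups into a complex
\[
\cdots \longrightarrow \Br_{n+1} \xrightarrow{\partial_{n+1}} \Br_n
\xrightarrow{\partial_n} \Br_{n-1} \longrightarrow \cdots
\]
whose cycles \(\Z_n\) and boundaries \(\Bd_n\) satisfy
\(\Z_n/\Bd_n\cong\pi_n(S^2)\) for \(n\ge2\).\footnote{This is
\cite[Theorem~1.3]{BCWW06}; a step of its proof is corrected in the appendix
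of~\cite{AIM}. We use the isomorphism only to name the quotient.}
Extending results of Li and Wu \cite{LW09} on particular automorphisms,
Alekseev, Ionin, and Mikhailov obtain the following theorem
\cite[Theorem~1.1]{AIM}, which we reprove.

\begin{theorem}\label{Main}
Let \(n\ge2\). Every automorphism of \(P_n\) maps each of \(\Z_n\) and \(\Bd_n\)
onto itself, and so induces an automorphism of \(\pi_n(S^2)\).
\end{theorem}

The proof in \cite{AIM}, the only earlier one known to us, checks the generators
of \(\Aut(P_n)\) from \cite{BNS18} one at a time. That generating set rests on
work of Bell and Margalit \cite{BM07}, and through it on Korkmaz's theorem on
automorphisms of curve complexes \cite{Kor99}. The checks use a symmetric
commutator formula for \(\Br_n\) from \cite{BMVW12}, several lemmas of
\cite{LW09}, and a series of braid identities.

We need none of these results. The quotient of \(P_n\) by its center has
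\(n+1\) free normal subgroups \(K_0,\dots,K_n\), which come from \(\partial_n\)
and from the strand deletions. In Section~\ref{Expressions}, we express \(\Z_n\)
and \(\Bd_n\) through these subgroups for \(n\ge4\), and through the lower
central series for \(n=3\). In Section~\ref{ProofSection}, we show that for
\(n\ge4\) every automorphism permutes the \(K_i\). This takes only linear algebra
in the plane and a counting argument.

The last fact is known: it follows from \cite{Kor99,BM07}, and a profinite
version appears in \cite{HMM22}. Our proof of it borrows two ideas. Induction on
the target of an epimorphism, combined with Schreier's theorem on normal
subgroups, is used by Chen \cite{Che19} for braid groups of surfaces of genus at
least two; see also Bruno and Mella \cite{BrM13} for such an induction on moduli
spaces. The base of our induction is a weak form of the classification of
epimorphisms from \(P_n\) to free groups by Cohen, Falk, and Randell
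\cite[Theorem~3.5]{CFR}, and we exploit commuting generators as is done there
and in \cite{Che20}. Our contributions are the counting argument and the
reduction of Theorem~\ref{Main} to this one fact.

\section{Preliminaries}

In this section, we fix notation and list the facts on which the proof relies.
About free groups, we need the following (see \cite{MKS76}, in particular
Theorem~2.10).
\begin{itemize}
\item[(F1)] Commuting elements of a free group are powers of a common element.
\item[(F2)] (Schreier) A non-trivial finitely generated normal subgroup of a
free group has finite index.
\end{itemize}
For a group \(G\), we write \(G'=[G,G]\) and \(\gamma_3G=[G',G]\).

\subsection{Brunnian braid groups}

The standard generators of \(P_n\) are
\[
A_{i,j}=A_{j,i}=\sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_i^2\,
\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1},\qquad 1\le i<j\le n.
\]
For \(1\le k\le n\), let \(d_k\colon P_n\to P_{n-1}\) be the epimorphism that
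deletes the \(k\)th strand. The next three facts are classical (see
\cite[Chapter~1]{Bir74}).
\begin{itemize}
\item[(B1)] The group \(P_n/P_n'\) is free abelian on the \(A_{i,j}\). For
\(n\ge2\), the center of \(P_n\) is generated by
\(z_n=A_{1,2}(A_{1,3}A_{2,3})\cdots(A_{1,n}\cdots A_{n-1,n})\). In particular,
it is infinite cyclic and meets \(P_n'\) trivially.
\item[(B2)] The group \(\Ker d_k\) is free on the \(A_{j,k}\) with
\(1\le j\le n\), \(j\ne k\). On the other generators, \(d_k\) acts by
subtracting one from each index greater than \(k\).
\item[(B3)] If \(i,j,k,l\) are distinct, then \(A_{i,j}\) commutes with a
conjugate of \(A_{k,l}\) in \(P_n\).\footnote{By Artin's relations, the two
generators commute unless their indices interlace. If \(i<k<j<l\), then
\(A_{i,j}\) commutes with \(A_{j,l}^{-1}A_{k,l}A_{j,l}\).}
\end{itemize}

For \(1\le k\le n\), define \(A_{0,k}=A_{k,0}\) by the relation
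\begin{equation}\label{Row}
A_{0,k}A_{1,k}\cdots A_{k-1,k}A_{k+1,k}\cdots A_{n,k}=1.
\end{equation}
The differential is \(\partial_n=d_1\circ\theta_n\), where \(\theta_n\) is the
automorphism of \(P_n\) from \cite{LW09} that sends \(A_{1,j}\) to
\(A_{1,j}^{-1}A_{0,j}A_{1,j}\) for \(j\ge2\) and fixes \(A_{i,j}\) for
\(i,j\ge2\). We also write \(d_0\) for \(\partial_n\). Thus
\[
\Br_n=\bigcap_{k=1}^n\Ker d_k,\qquad
\Z_n=\bigcap_{k=0}^n\Ker d_k,\qquad
\Bd_n=\partial_{n+1}(\Br_{n+1}).
\]
By \eqref{Row}, we have \(\theta_n(A_{0,j})=A_{1,j}\) and
\(d_1(A_{0,j})=A_{0,j-1}\) for \(j\ge2\). Hence (B2) gives
\begin{gather}
\Ker d_0=\theta_n^{-1}(\Ker d_1)\ \text{ is free on }\ A_{0,2},\dots,A_{0,n},
\label{KerZero}\\
\partial_n(A_{i,j})=A_{i-1,j-1}\quad\text{for }1\le i<j\le n.\label{Shift}
\end{gather}

If \(n\ge3\), the exponent sum of any standard generator in a braid can be read
off after deleting some strand. Therefore \(\Br_n\subseteq P_n'\) for \(n\ge3\),
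and \(\Bd_n\subseteq P_n'\) for \(n\ge2\). In particular, \(\Bd_2\) is trivial.
Since \(\Z_2=P_2\), this settles Theorem~\ref{Main} for \(n=2\), and below we
assume \(n\ge3\).

\subsection{The quotient by the center}\label{Quotient}

Let \(p\colon P_n\to G_n=P_n/\langle z_n\rangle\) be the projection, and put
\(a_{i,j}=p(A_{i,j})\). The map \(p\) is injective on the characteristic subgroup
\(P_n'\), which contains \(\Z_n\) and \(\Bd_n\). So \emph{it suffices to show
that \(p(\Z_n)\) and \(p(\Bd_n)\) are characteristic in \(G_n\)}.

We have \(d_k(z_n)=z_{n-1}\) for \(k\ge1\), and \(d_0(z_n)=z_{n-1}^{\pm1}\)
because \(\theta_n\) preserves the center. Thus each of \(d_0,\dots,d_n\) maps the
center of \(P_n\) isomorphically onto that of \(P_{n-1}\). It follows that
\(d_k\) induces an epimorphism \(\bar d_k\colon G_n\to G_{n-1}\), and that \(p\)
maps \(\Ker d_k\) isomorphically onto
\[
K_k:=\Ker\bar d_k,\qquad 0\le k\le n.
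\]
By (B2) and \eqref{KerZero}, the group \(K_k\) is free on \(n-1\) of the \(n\)
elements \(a_{j,k}\), where \(0\le j\le n\) and \(j\ne k\). If \(k\ge2\), then
\(a_{j,k}\in K_j\cap K_k\) for all these \(j\), and by \eqref{Row} \emph{any}
\(n-1\) of the \(a_{j,k}\) form a basis of \(K_k\). Since \(G_2\) is trivial,
\(G_3=K_0=\dots=K_3\) is free of rank two.

\section{Expressions for \texorpdfstring{\(\Z_n\) and \(\Bd_n\)}{Zn and Bdn}}
\label{Expressions}

For \(\beta\in P_n'\), the braid \(d_k(\beta)\) lies in \(P_{n-1}'\), so it is
central only if it is trivial. Hence
\begin{equation}\label{Cycles}
p(\Z_n)=G_n'\cap K_0\cap K_1\cap\dots\cap K_n.
\end{equation}
To describe the boundaries, we first find the pairwise intersections of the
kernels.

\begin{lemma}\label{Intersection}
Let \(n\ge4\), \(2\le k\le n\), and \(j\in\{0,\dots,n\}\setminus\{k\}\). Then
\(\Ker d_j\cap\Ker d_k\) is the normal closure of \(A_{j,k}\) in \(\Ker d_k\), and
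\(K_j\cap K_k\) is the normal closure of \(a_{j,k}\) in \(K_k\).
\end{lemma}
\begin{proof}
Form a basis of \(\Ker d_k\) from the factors of \eqref{Row}, omitting
\(A_{0,k}\) if \(j\ge1\) and \(A_{1,k}\) if \(j=0\). By (B2), \eqref{KerZero}, and
\eqref{Shift}, the map \(d_j\) kills the basis element \(A_{j,k}\) and sends the
others bijectively to the basis (B2) of \(\Ker d_{k'}\subseteq P_{n-1}\), where
\(k'=k\) if \(j>k\) and \(k'=k-1\) if \(j<k\). This proves the first claim. As
\(n-1\ge3\), both free groups embed in the quotients by the centers, and the
second claim follows.
\end{proof}

Let \(F\) be the free group on \(x_1,\dots,x_n\), let \(R_i\) be the normal
closure of \(x_i\), and put \(W=R_1\cap\dots\cap R_n\). So \(W\) consists of the
words that become trivial when any one letter is set to \(1\). For subgroups
\(H_1,\dots,H_n\) of a group, consider the set of values
\[
W(H_1,\dots,H_n)=\{w(h_1,\dots,h_n)\mid w\in W,\ h_i\in H_i\}.
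\]
It does not depend on the order of the \(H_i\), since permutations of the
letters preserve \(W\).

\begin{proposition}\label{Boundaries}
We have \(p(\Bd_3)=\gamma_3G_3\). If \(n\ge4\) and \(2\le k\le n\), then
\[
p(\Bd_n)=W\bigl(K_j\cap K_k : 0\le j\le n,\ j\ne k\bigr).
\]
\end{proposition}
\begin{proof}
Let \(n\ge3\) and \(2\le k\le n\), and list \(\{0,\dots,n\}\setminus\{k\}\) as
\(j_1,\dots,j_n\). Identify \(F\) with \(\Ker d_{k+1}\subseteq P_{n+1}\) by setting
\(x_i=A_{j_i+1,k+1}\). Then \(\Br_{n+1}=W\) by Lemma~\ref{Intersection}. Let
\(q\) be the restriction of \(p\circ\partial_{n+1}\) to \(F\). By \eqref{Shift},
\[
q(x_i)=a_{j_i,k},\qquad q(F)=K_k,\qquad q(W)=p(\Bd_n).
\]

Suppose that \(n\ge4\). Then \(q(R_i)=K_{j_i}\cap K_k\) by
Lemma~\ref{Intersection}, so it is enough to see that \(W(R_1,\dots,R_n)=W\).
The left side contains \(W\) because \(x_i\in R_i\). Conversely, let \(w\in W\)
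and \(u_i\in R_i\). Setting \(x_i=1\) kills \(u_i\), and hence kills
\(w(u_1,\dots,u_n)\). So this word lies in \(W\).

Suppose that \(n=3\). Then \(q(F)=G_3\), and any two of the \(q(x_i)\) generate
\(G_3\). Let \(\{i,j,l\}=\{1,2,3\}\). The normal subgroup \(q([R_i,R_j])\)
contains the commutator of a generating pair, so it equals \(G_3'\). Since
\([[R_i,R_j],R_l]\subseteq W\), each \(q(x_l)\) commutes with \(G_3'\) modulo the
normal subgroup \(q(W)\). Thus \(\gamma_3G_3\subseteq q(W)\). Conversely, write
\(w\in W\) modulo \(\gamma_3F\) as
\[
x_1^{e_1}x_2^{e_2}x_3^{e_3}
[x_1,x_2]^{e_{12}}[x_1,x_3]^{e_{13}}[x_2,x_3]^{e_{23}}.
\]
For \(i<j\), setting the third letter to \(1\) shows that
\(x_i^{e_i}x_j^{e_j}[x_i,x_j]^{e_{ij}}\) is trivial in the Heisenberg group
\(\langle x_i,x_j\rangle/\gamma_3\langle x_i,x_j\rangle\). So all the exponents
vanish, and \(q(w)\in\gamma_3G_3\).
\end{proof}

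\section{Proof of Theorem \ref{Main}}\label{ProofSection}

For \(n=3\), the previous section gives \(p(\Z_3)=G_3'\) and
\(p(\Bd_3)=\gamma_3G_3\), and these subgroups are characteristic. For \(n\ge4\),
we show that automorphisms permute the \(K_i\).

Firstly, we observe that distinct kernels have small intersection.

\begin{lemma}\label{Unique}
For \(n\ge4\), a non-trivial finitely generated normal subgroup \(N\) of \(G_n\)
lies in \(K_i\) for at most one index \(i\).
\end{lemma}
\begin{proof}
Suppose that \(N\subseteq K_i\cap K_j\) with \(i\ne j\), and choose
\(k\in\{2,\dots,n\}\setminus\{i,j\}\). By (F2), \(N\) has finite index in \(K_i\),
so it contains a positive power of \(a_{i,k}\). This power lies in
\(K_j\cap K_k\), the normal closure of \(a_{j,k}\) in \(K_k\). That is impossible,
as \(a_{i,k}\) and \(a_{j,k}\) are two members of a basis of \(K_k\).
\end{proof}

Secondly, we count the kernels that an epimorphism does not kill. Say that an
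index \(k\in\{0,\dots,n\}\) \emph{survives} under a homomorphism \(f\) defined on
\(G_n\) if \(f(K_k)\ne1\).

\begin{lemma}\label{Count}
Let \(m,n\ge3\). At most \(m+1\) indices survive under an epimorphism
\(f\colon G_n\to G_m\).
\end{lemma}
\begin{proof}
Each \(f(K_k)\) is a finitely generated normal subgroup of \(G_m\). We use
induction on~\(m\).

Let \(m=3\), so that the target is free of rank two. For distinct
\(i,j\in\{0,\dots,n\}\), let \(v_{i,j}\) be the class of \(f(a_{i,j})\) in the plane
\(V=(G_3/G_3')\otimes\mathbb Q\). These vectors span \(V\) and have three
properties.
\begin{itemize}
\item[(a)] \emph{If \(i,j,k,l\) are distinct, then \(v_{i,j}\) and \(v_{k,l}\) are
linearly dependent.} Indeed, applying \(\partial_{n+1}\) to (B3) in \(P_{n+1}\), we
see from \eqref{Shift} that (B3) holds in \(P_n\) with the index \(0\) allowed.
Now use (F1).
\item[(b)] \emph{For every \(k\), we have \(\sum_{j\ne k}v_{j,k}=0\).} For
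\(k\ge1\), this is \eqref{Row}. Adding these \(n\) relations gives
\(\sum_{k\ge1}v_{0,k}=-2\sum_{1\le i<j\le n}v_{i,j}\), which vanishes because
\(p(z_n)=1\).
\item[(c)] \emph{If \(k\) survives, then the vectors \(v_{j,k}\), \(j\ne k\), span
\(V\).} Indeed, \(f(K_k)\) has finite index in \(G_3\) by (F2).
\end{itemize}
Choose two independent vectors among the \(v_{i,j}\). By (a), they have the form
\(v_{r,s}\) and \(v_{r,t}\). If \(k,l\notin\{r,s,t\}\) are distinct, then
\(v_{k,l}\) is a multiple of both, so \(v_{k,l}=0\). Now let \(k\notin\{r,s,t\}\)
survive. Then (b) reads \(v_{r,k}+v_{s,k}+v_{t,k}=0\), so \(v_{s,k}\) and
\(v_{t,k}\) form a basis of \(V\) by (c). Hence, by (a),
\[
v_{s,k}\in\mathbb Q^{\times}v_{r,t},\qquad v_{t,k}\in\mathbb Q^{\times}v_{r,s}.
\]
If another index \(l\notin\{r,s,t\}\) survived, then \(v_{s,k}\) and \(v_{t,l}\)
would be independent, contrary to (a). So at most four indices survive.

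Let \(m\ge4\), and suppose that exactly \(c\) indices survive under \(f\).
Consider the \(m+1\) maps \(\bar d_j\colon G_m\to G_{m-1}\). By induction, at most
\(m\) indices survive under \(\bar d_j\circ f\). So for each \(j\), at least
\(c-m\) of our \(c\) indices \(k\) satisfy \(f(K_k)\subseteq\Ker\bar d_j\). By
Lemma~\ref{Unique} for \(G_m\), no \(k\) is counted for two values of \(j\).
Therefore \((m+1)(c-m)\le c\), that is, \(c\le m+1\).
\end{proof}

\begin{corollary}\label{Permute}
Let \(n\ge4\) and \(\varphi\in\Aut(G_n)\). There is a permutation \(\tau\) of
\(\{0,\dots,n\}\) such that \(\varphi(K_i)=K_{\tau(i)}\) for all \(i\).
\end{corollary}
\begin{proof}
At most \(n\) of the \(n+1\) indices survive under
\(\bar d_j\circ\varphi\colon G_n\to G_{n-1}\). So for each \(j\) there is an \(i\)
with \(\varphi(K_i)\subseteq K_j\). By Lemma~\ref{Unique}, different \(j\) give
different \(i\), whence \(\varphi(K_i)\subseteq K_{\tau(i)}\) for a permutation
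\(\tau\). The same argument for \(\varphi^{-1}\) gives
\(K_i\subseteq\varphi^{-1}(K_{\tau(i)})\subseteq K_l\) for some \(l\), and \(l=i\)
by Lemma~\ref{Unique}.
\end{proof}

Finally, let \(n\ge4\), and let \(\varphi\) and \(\tau\) be as in the corollary. By
\eqref{Cycles}, \(\varphi\) preserves \(p(\Z_n)\). The set \(\{2,\dots,n\}\) has at
least three elements, so it contains an index \(k\) with \(\tau(k)\ge2\).
Proposition~\ref{Boundaries}, applied to \(k\) and to \(\tau(k)\), gives
\[
\varphi\bigl(p(\Bd_n)\bigr)
=W\bigl(K_{\tau(j)}\cap K_{\tau(k)} : j\ne k\bigr)=p(\Bd_n).
\]
By the reduction in Section~\ref{Quotient}, Theorem~\ref{Main} follows.\qed

\section{Closing remarks}

The action for three strands can be read off from Section~\ref{Expressions}.
We have
\[
\Z_3/\Bd_3\cong G_3'/\gamma_3G_3\cong\Lambda^2(G_3/G_3'),
\]
which is the lowest case of Wu's description of \(\pi_n(S^2)\) \cite{Wu01}. So an
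automorphism of \(P_3\) acts on \(\pi_3(S^2)\) by its determinant on
\(G_3/G_3'\cong\mathbb Z^2\). Conjugation by \(\sigma_1\) exchanges the classes of
\(a_{1,3}\) and \(a_{2,3}\), and hence acts by \(-1\). This recovers
\cite[Proposition~1.2]{AIM}.

The case \(n=3\) does need an argument of its own. The generating set of
\(\Aut(P_n)\) used in \cite{AIM} is established in \cite{BNS18} for \(n\ge4\). For
\(n=3\), its members permute the six classes of
\(a_{1,2}^{\pm1},a_{1,3}^{\pm1},a_{2,3}^{\pm1}\) in \(G_3/G_3'\). They therefore
induce a finite subgroup of \(\mathrm{GL}_2(\mathbb Z)\), whereas the
automorphisms of \(P_3\cong G_3\times\mathbb Z\) induce all of it. The equality
\(p(\Bd_3)=\gamma_3G_3\) covers the remaining automorphisms as well.

\end{document}
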